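# Bernstein's inequality with the true variance for positively curved Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joulin proved a deviation inequality for time averages of Lipschitz functions of a Markov jump process with positive Wasserstein curvature. Like its later refinements, it uses an a priori upper bound for the variance, which can be too large by an arbitrary factor. Under the same hypotheses we prove Bernstein's inequality with the true variance. It holds at every time and from every starting point, without reversibility, and comes with a matching lower bound. The scale in its linear term is explicit and optimal up to a universal factor. We also give a localized form that needs no global bound on the jumps or their rates, and versions in discrete time.

## 1. Introduction

### 1.1 Joulin's theorem

Let $X$ be a non-explosive Markov jump process on a Polish space $(\mathcal X,d)$, with jump kernel $Q$ and semigroup $(P_s)$. Assume that each $P_s(y,\cdot)$ has a finite first moment. Write $\|f\|$ for the Lipschitz seminorm. Joulin's hypotheses [J] are that, for some $\sigma,b,V>0$:

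- **(C)** $\|P_sf\|\le e^{-\sigma s}\|f\|$ for all $s\ge0$ and all Lipschitz $f$.
- **(B)** Every $y\in\mathcal X$ satisfies $Q(y,\{z:d(y,z)>b\})=0$ and $\int d(y,z)^2\,Q(y,dz)\le V^2$.

Under (C) there is a unique invariant law $\pi$. By [J, Theorem 2.4], $W_1(P_s(x,\cdot),\pi)\le e^{-\sigma s}\mathrm{ecc}(x)$, where $\mathrm{ecc}(x)=\int d(x,y)\,\pi(dy)$.

Fix a starting point $x$, a time $t>0$ and a function $\phi$ with $\|\phi\|\le L$, where $L>0$. Put
$$S=\int_0^t\phi(X_s)\,ds,\qquad Z=S-\mathbb E_xS,\qquad v=\operatorname{Var}_x(S).$$
The bias $|\mathbb E_xS-t\pi(\phi)|$ is at most $m_x=L\,\mathrm{ecc}(x)(1-e^{-\sigma t})/\sigma$. Theorem 2.6 of [J] states that
$$\mathbb P_x\big(|S-t\pi(\phi)|\ge r+m_x\big)\le2\exp\Big(-\frac{v_J}{B^2}\,g\Big(\frac{Br}{v_J}\Big)\Big),\tag{1}$$
where $g(u)=(1+u)\log(1+u)-u$, $B=bL(1-e^{-\sigma t})/\sigma$ and $v_J=tV^2B^2/b^2$. The number $v_J$ is only an upper bound, or proxy, for $v$.

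### 1.2 The best previous results

*Under positive curvature.* Joulin and Ollivier [JO, Theorems 4 and 5] refine the proxy in discrete time. They use either the supremum of the local variance or the stationary mean of a Lipschitz majorant of it. Pepin [Pe] recovers and extends (1) by martingale methods. Zanetti [Za] extends [JO] to inhomogeneous chains and matrix-valued observables. These results do not use the true variance.

*By spectral methods.* Lezaud [Le], Gao, Guillin and Wu [GGW], and Paulin [Pa] prove Bernstein inequalities with the asymptotic variance. These need reversibility, and a non-stationary start costs an extra factor such as $\|d\nu/d\pi\|_2$. Without reversibility, the bounds of [Pa], [JSF], [HL] and, most recently, Zhu [Zh] use proxies such as $\operatorname{Var}_\pi(\phi)$ divided by a gap.

*With the true variance and without reversibility.* These results cover wider classes of chains, at a cost.

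- Lemańczyk [Lm] treats bounded observables by regeneration. He loses a constant factor in the variance and a factor $\log t$ in the linear term.
- Durmus, Moulines, Naumov and Samsonov [D1] cover Wasserstein-contractive chains. At confidence level $1-e^{-z}$, their remainder grows at least like $z^3$ and contains the factor $t/\operatorname{Var}_\pi(S)$.
- The same authors and Sheshukova [D2] remove that factor. They lose a constant in the variance term and have a remainder of order $t^{1/4}t_{\rm mix}^{3/4}z\log z$, even for uniformly ergodic chains.

### 1.3 New results

**Theorem 1.** *Assume (C) and (B), and set*
$$M=\frac{19L}{\sigma}\Big(b+V\sqrt{2/\sigma}\Big).$$
*For every $x$, every $t>0$ and $|\lambda|<1/M$,*
$$\frac{\lambda^2v}{2}\,(1-M|\lambda|)\ \le\ \log\mathbb E_xe^{\lambda Z}\ \le\ \frac{\lambda^2v}{2(1-M|\lambda|)}.\tag{2}$$
*Consequently, for all $r,z>0$,*
$$\mathbb P_x(|Z|\ge r)\le2\exp\Big(-\frac{r^2}{2(v+Mr)}\Big),\qquad \mathbb P_x\big(|Z|>\sqrt{2vz}+Mz\big)\le2e^{-z}.\tag{3}$$

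The scale $M$ does not depend on $t$, $x$ or $v$. The first bound in (3) also bounds the left side of (1). Since $g(u)\le u^2/2$, it is strictly better than (1) whenever $Mr<v_J-v$.

**Corollary 2.** *Assume (C) and (B).*

*(a) Along any sequence of processes, observables, starting points, times and levels $r>0$ with $r^2/v\to\infty$ and $Mr/v\to0$,*
$$\log\mathbb P_x(Z\ge r)\sim-\frac{r^2}{2v}.$$

*(b) The limit $v_\infty=\lim_{t\to\infty}v/t$ exists and does not depend on $x$. For all $t>0$ and $z\ge1$, with $\mathbb P_x$-probability at least $1-2e^{-z}$,*
$$\Big|\frac1t\int_0^t\phi(X_s)\,ds-\pi(\phi)\Big|\le\sqrt{\frac{2v_\infty z}{t}}+\frac{2Mz+4\sqrt z\,L\,\mathrm{ecc}(x)/\sigma}{t}.$$

Thus the exponent in (3) is asymptotically exact for every process in the class, throughout the moderate deviation range.

The gain over (1) can be arbitrarily large. On $\mathbb Z/K\mathbb Z$ with $K\ge3$, take the graph distance divided by $K$. Let $k\to k+1$ at rate $K^{3/2}$, and let the process jump to a uniform point at rate 1. Take $\phi(k)=\cos(2\pi k/K)$. The hypotheses hold with $\sigma=V=1$, $b=1/2$ and $L=2\pi$, so $M$ is bounded. The local variance of $\phi$ is at least $1/2$ everywhere, so the curvature proxies for $v_\infty$ are of order 1. However,
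$$v_\infty=\operatorname{Re}\frac1{1+K^{3/2}(1-e^{2\pi i/K})}\sim\frac1{4\pi^2K}.$$

**Theorem 3 (optimality).** *Fix any $\sigma,b,V,L>0$.*

*(a) Suppose the upper bound in (2) holds with $M'$ in place of $M$, for all finite-state processes satisfying (C) and (B), all $\phi$ with $\|\phi\|\le L$, and all $x,t$. Then $M'\ge M/114$.*

*(b) Inequality (1) becomes false if $v_J$ is replaced by any constant multiple of $v$, even if $B$ is replaced by any constant independent of $t$.*

So the true variance cannot be combined with a Poisson tail in the form (1). For very large $r$, one should use the smaller of (1) and (3).

Hypothesis (B) is needed only along the trajectory.

**Theorem 4.** *Assume only (C) and $\int_0^t\mathbb E_x\phi(X_s)^2\,ds<\infty$. Choose any $b,V>0$ and define $M$ as above. Let $\zeta$ be the first time at which $X$ visits a point where one of the two conditions in (B) fails. Then, for all $r>0$,*
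$$\mathbb P_x(|Z|\ge r,\ \zeta\ge t)\le2\exp\Big(-\frac{r^2}{2(v+Mr)}\Big).$$

Here $v$ is still the variance for the original, unstopped process. The theorem applies, for instance, to the $M/M/\infty$ queue with the usual metric, which Theorem 2.6 of [J] excludes. Since the probability of $\{\zeta<t\}$ must be added, it complements [JO, Theorem 5] rather than containing it.

**Theorem 5 (discrete time).** *Let $X$ be a Markov chain with kernel $P$, and let $S=\sum_{k=t_0+1}^{t_0+t}\phi(X_k)$ with $t_0\ge0$. Then (2) and (3) hold in each of the following cases.*

*(a) For some $\kappa\in(0,1]$, all Lipschitz $f$ and all $y$, we have $\|Pf\|\le(1-\kappa)\|f\|$, $\operatorname{Var}_{P(y,\cdot)}(f)\le V^2\|f\|^2$ and $\operatorname{diam}\operatorname{supp}P(y,\cdot)\le b$. Here $M=19L(b+2V/\sqrt\kappa)/\kappa$.*

*(b) The function $\phi$ is bounded and measurable, and $\sup_{y,A}|P^{t_{\rm mix}}(y,A)-\pi(A)|\le1/4$ for an integer $t_{\rm mix}\ge1$. Here $M=64\,t_{\rm mix}(\sup\phi-\inf\phi)$.*

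Part (a) is the setting of [JO, Theorem 4]. Part (b) is the uniformly ergodic setting of [D2], and it has no $t^{1/4}$ term and no logarithm.

### 1.4 Method

We cut the Doob martingale of $S$ into blocks whose length is comparable to the contraction time. The main point is that the sum $W$ of the conditional variances of the blocks satisfies a *multiplicative* Chernoff bound. Its fluctuations are controlled by its own mean $v$, whatever the number of blocks.

Several ingredients are borrowed. The Doob martingale is the one used in [Pe]. Treating the bracket as a second additive functional appears in [DJL] and [D2]. Lemma 6 is a version of the John–Nirenberg stopping argument for BMO martingales [G]. The first step of Lemma 9 comes from [J, Lemma 3.2].

## 2. Two martingale lemmas

Filtrations satisfy the usual conditions and martingales are càdlàg. Discrete time is included by putting $\mathcal F_s=\mathcal F_{\lfloor s\rfloor}$.

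Say that a square-integrable martingale $N$ has **size at most $\delta$** on $[s_0,s_1]$ if there are constants $a,\beta\ge0$ with $2a+\beta\le\delta$ such that:

- its jumps in $(s_0,s_1]$ are at most $\beta$ in absolute value;
- $\mathbb E[(N_{s_1}-N_s)^2\mid\mathcal F_s]\le a^2$ for all $s\in[s_0,s_1]$.

The second condition extends to stopping times, by approximation from above and Fatou's lemma. Size is subadditive, by the conditional Minkowski inequality, and does not increase on passing to a subinterval. A martingale with values in an interval of length $\eta$ has size at most $2\eta$.

**Lemma 6.** *Let $N$ have size at most $\delta>0$ on $[s_0,s_1]$. Put $Y=N_{s_1}-N_{s_0}$. Write $\mathbb E',\mathbb P'$ for conditioning on $\mathcal F_{s_0}$, and let $w=\mathbb E'Y^2$.*

*(a) For every integer $l\ge0$, $\ \mathbb E'(|Y|-l\delta)_+^2\le4^{-l}w\le4^{-l-1}\delta^2$.*

*(b) If $\xi=|\lambda|\delta<3/4$, then*
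$$\frac{\lambda^2w}{2}\Big(1-\frac{4\xi}3-\frac{\xi^2}{16}\Big)\le\log\mathbb E'e^{\lambda Y}\le\frac{\lambda^2w}{2(1-4\xi/3)}.$$

*(c) If $N\ge0$ and $-1/4\le\theta\delta\le1/2$, then*
$$\log\mathbb E'e^{\theta N_{s_1}}\le\frac{\theta N_{s_0}}{1-\theta\delta}.$$

*Proof.* We may assume $a>0$, since otherwise $Y=0$.

(a) Let $\Phi(r)=\mathbb E'(|Y|-r)_+^2$ for $r\ge0$. Let $T$ be the infimum of the times in $[s_0,s_1]$ at which $|N_s-N_{s_0}|>r+2a$, and let $E=\{T\le s_1\}$. On $E$,
$$r+2a\le|N_T-N_{s_0}|\le r+\delta,$$
while $|Y|\le r+2a$ off $E$. Hence $(|Y|-r-\delta)_+\le|N_{s_1}-N_{T\wedge s_1}|\mathbf 1_E$, which gives $\Phi(r+\delta)\le a^2\mathbb P'(E)$. By optional sampling and Jensen's inequality,
$$4a^2\,\mathbb P'(E)\le\mathbb E'\big(|N_{T\wedge s_1}-N_{s_0}|-r\big)_+^2\le\Phi(r).$$
Thus $\Phi(r+\delta)\le\Phi(r)/4$. Finally, $\Phi(0)=w\le a^2\le\delta^2/4$.

(b) By symmetry, take $\lambda>0$. Taylor's formula and (a) give
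$$\begin{aligned}
\mathbb E'\big[e^{\lambda|Y|}-1-\lambda|Y|\big]&=\frac{\lambda^2w}2+\frac{\lambda^3}2\int_0^\infty e^{\lambda r}\Phi(r)\,dr\\
&\le\frac{\lambda^2w}2\Big(1+\sum_{l\ge0}4^{-l}\big(e^{(l+1)\xi}-e^{l\xi}\big)\Big)=\frac{\lambda^2w}2\cdot\frac3{4e^{-\xi}-1}.
\end{aligned}$$
The left side is at least $\mathbb E'e^{\lambda Y}-1\ge\log\mathbb E'e^{\lambda Y}$. Since $e^{-\xi}\ge1-\xi$, the upper bound follows.

Similarly, $\mathbb E'|Y|^3=3\int_0^\infty\Phi(r)\,dr\le4\delta w$. Since $e^y\ge1+y+y^2/2+y^3/6$ for all real $y$,
$$\mathbb E'e^{\lambda Y}\ge1+u,\qquad u=\frac{\lambda^2w}2\Big(1-\frac{4\xi}3\Big)\in[0,\xi^2/8].$$
The lower bound follows from $\log(1+u)\ge u-u^2/2$.

(c) We first show that $w\le\delta N_{s_0}$. On $\{N_{s_0}>a\}$ this follows from $w\le a^2$. On $\{N_{s_0}\le a\}$, let $T$ be the infimum of the times in $[s_0,s_1]$ at which $N_s>a$. Then $0\le N_{T\wedge s_1}\le a+\beta$ and $a\,\mathbb P'(T\le s_1)\le N_{s_0}$. Therefore
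$$w\le\mathbb E'N_{s_1}^2=\mathbb E'N_{T\wedge s_1}^2+\mathbb E'(N_{s_1}-N_{T\wedge s_1})^2\le(a+\beta)N_{s_0}+aN_{s_0}\le\delta N_{s_0}.$$
Part (b) now gives
$$\log\mathbb E'e^{\theta N_{s_1}}\le N_{s_0}\Big(\theta+\frac{\theta^2\delta}{2(1-4|\theta|\delta/3)}\Big).$$
In the stated range, $2(1-4|\theta|\delta/3)\ge1-\theta\delta$. This proves (c). ∎

**Lemma 7 (multiplicative Chernoff bound).** *Let $h,\Gamma>0$. Let $N^0,\dots,N^{n-1}$ be nonnegative martingales with deterministic initial values. Suppose that $N^j$ has size at most $\Gamma4^{-(j-k)-1}$ on $[(k-1)h,kh]$ whenever $1\le k\le j$. Then $W=\sum_jN^j_{jh}$ satisfies*
$$\log\mathbb Ee^{\theta W}\le\frac{\theta\,\mathbb EW}{1-\Gamma\theta}\qquad\text{for }-\tfrac12\le\Gamma\theta<1.$$

*Proof.* For $m\ge0$, put
$$p_m=2^{-m-1},\qquad\theta_m=\frac{\theta}{1-\Gamma\theta(1-2^{-m})}.$$
Then $\theta_0=\theta$. For both signs of $\theta$, direct computation gives
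$$\theta_{m+1}=\frac{\theta_m}{1-\Gamma p_m\theta_m},\qquad-\frac14\le\Gamma p_m\theta_m\le\frac12,\qquad\theta_m\le\frac\theta{1-\Gamma\theta}.$$
For $0\le k\le n-1$, define
$$R_k=\theta\sum_{j<k}N^j_{jh}+\sum_{j\ge k}\theta_{j-k}N^j_{kh}.$$
Let $1\le k\le j$ and $m=j-k$. On $[(k-1)h,kh]$, the size of $N^j$ is at most $\Gamma p_m^2$. Lemma 6(c), with parameter $\theta_m/p_m$, yields
$$\mathbb E\big[\exp(\theta_mN^j_{kh}/p_m)\mid\mathcal F_{(k-1)h}\big]^{p_m}\le\exp\big(\theta_{m+1}N^j_{(k-1)h}\big).$$
Since $\sum_mp_m\le1$, the conditional Hölder inequality gives $\mathbb E[e^{R_k}\mid\mathcal F_{(k-1)h}]\le e^{R_{k-1}}$. To finish, note that $R_{n-1}=\theta W$ and $R_0=\sum_j\theta_jN_0^j\le\theta\,\mathbb EW/(1-\Gamma\theta)$. ∎

## 3. A general theorem

In this section, $X$ is any time-homogeneous Markov process, in discrete or continuous time, on a measurable space equipped with a metric $d$. Lipschitz functions are understood to be measurable, and are assumed integrable under every $P_s(y,\cdot)$. Suppose that
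$$\|P_sf\|\le\rho(s)\|f\|,\qquad\rho(s)\le\rho(0)=1,\qquad\rho(h)\le1/12$$
for some function $\rho$ and some time $h>0$.

Work under $\mathbb P=\mathbb P_x$. Fix a stopping time $\zeta$, possibly infinite, and a number $\delta>0$ such that:

- **(H)** For every time $u$ and every Lipschitz $f$, the martingale $s\mapsto\mathbb E[f(X_u)\mid\mathcal F_s]$, stopped at $\zeta$, has size at most $\delta\|f\|$ on $[0,u]$.

This martingale is constant after time $u$, so the same bound holds on every interval.

**Theorem 8.** *Let $S=\sum_i\phi_i(X_{s_i})$ be a finite sum with all $s_i>0$ and with $v=\operatorname{Var}S<\infty$. Suppose that, for some $\ell>0$ and every integer $k\ge0$,*
$$\sum_{i:\,s_i>kh}\|\phi_i\|\,\rho\big((s_i-(k+1)h)_+\big)\le\ell.\tag{4}$$
*Put $Z_s=\mathbb E[S\mid\mathcal F_s]-\mathbb ES$, $\Delta=\delta\ell$ and $M_0=16\Delta/3$. Then, for $|\lambda|<1/M_0$,*
$$\log\mathbb Ee^{\lambda Z_\zeta}\le\frac{\lambda^2v}{2(1-M_0|\lambda|)}.$$
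*If $\zeta=\infty$, then also $\log\mathbb Ee^{\lambda Z_\infty}\ge\frac12\lambda^2v\,(1-M_0|\lambda|)$.*

Contraction in $W_1$ does not directly give a Lipschitz bound for a variance as a function of the starting point. We get around this by splitting $z^2$ into convex Lipschitz pieces. For integers $l\ge0$, let
$$\psi_l(z)=(|z|-l\Delta)_+^2-(|z|-(l+1)\Delta)_+^2.$$
For $z\ge0$ we have $\psi_l'(z)=2\min\{(z-l\Delta)_+,\Delta\}$. So $\psi_l$ is nonnegative, convex and $2\Delta$-Lipschitz. Also $\sum_l\psi_l(z)=z^2$.

**Lemma 9.** *Let $A=\sum_if_i(X_{u_i})$ be a finite sum with $\sum_i\|f_i\|\le\ell$. Define*
$$w_A(y)=\sum_{l\ge0}\min\big\{\mathbb E_y\psi_l(A-\mathbb E_yA),\ 4^{-l-1}\Delta^2\big\}.$$
*For every integer $m\ge0$, there is a decomposition $w_A=w'+w''$ with*
$$\|w'\|\le4m\Delta\ell,\qquad0\le w''\le4^{-m}\Delta^2/3.\tag{5}$$
*Moreover, $w_A(y)\le\operatorname{Var}_yA$, with equality if (H) holds under $\mathbb P_y$ with $\zeta=\infty$.*

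*Proof.* Order the times so that $u_1\le\dots\le u_n$. Suppose $F\ge0$ is measurable and $c_i$-Lipschitz in its $i$th variable. Integrating out the last variable against $P_{u_n-u_{n-1}}(y_{n-1},\cdot)$ gives a function with constants $c_1,\dots,c_{n-2},c_{n-1}+c_n$, because $\rho\le1$. By induction, $y\mapsto\mathbb E_yF(X_{u_1},\dots,X_{u_n})$ is $(\sum_ic_i)$-Lipschitz.

Hence $y\mapsto\mathbb E_y\psi_l(A-c)$ is $2\Delta\ell$-Lipschitz for each constant $c$. Also $y\mapsto\mathbb E_yA$ is $\ell$-Lipschitz. So each term in the series for $w_A$ is $4\Delta\ell$-Lipschitz. Taking $w'$ to be the sum over $l<m$, and $w''$ the rest, gives (5).

The inequality $w_A(y)\le\operatorname{Var}_yA$ follows from $\sum_l\psi_l(z)=z^2$. If (H) holds under $\mathbb P_y$ with $\zeta=\infty$, the Doob martingale of $A$ has size at most $\Delta$. By Lemma 6(a), each minimum then equals its first argument. ∎

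*Proof of Theorem 8.* Choose $n$ with $nh\ge\max_is_i$. For $0\le k<n$, put
$$D_k=Z_{(k+1)h}-Z_{kh},\qquad D_k'=Z_{(k+1)h\wedge\zeta}-Z_{kh\wedge\zeta}.$$
Since $Z_0=0$, we have $Z_\zeta=\sum_kD_k'$ and $v=\sum_k\mathbb ED_k^2$.

**Step 1: the conditional variances.** Let
$$A_k=\sum_{kh<s_i\le(k+1)h}\phi_i(X_{s_i-kh})+\sum_{s_i>(k+1)h}P_{s_i-(k+1)h}\phi_i(X_h).$$
By (4), the Lipschitz constants of these terms sum to at most $\ell$. Write $w_k=w_{A_k}$.

On $[kh,(k+1)h]$, the increments of $(Z_s)$ are those of the Doob martingale of the functional $A_k$ shifted in time by $kh$. This has two consequences:

- By (H) and subadditivity, $(Z_{s\wedge\zeta})$ has size at most $\Delta$ on this interval.
- Given $\mathcal F_{kh}$, the variable $D_k$ has the law of $A_k-\mathbb E_yA_k$ under $\mathbb P_y$, where $y=X_{kh}$.

Next, $D_k'$ is the conditional expectation of $D_k$ at the stopping time $(\zeta\vee kh)\wedge(k+1)h$. Jensen's inequality and Lemma 6(a) therefore give
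$$\mathbb E[\psi_l(D_k')\mid\mathcal F_{kh}]\le\min\big\{\mathbb E[\psi_l(D_k)\mid\mathcal F_{kh}],\ 4^{-l-1}\Delta^2\big\}.$$
Let $N^k$ be the bounded nonnegative martingale $\mathbb E[w_k(X_{kh})\mid\mathcal F_s]$, stopped at $\zeta$. Sum the last inequality over $l$, and use that $D_k'=0$ on $\{\zeta\le kh\}$. This yields
$$\mathbb E[(D_k')^2\mid\mathcal F_{kh}]\le w_k(X_{kh})\mathbf 1_{\{\zeta>kh\}}\le N^k_{kh}.\tag{6}$$
Put $W=\sum_kN^k_{kh}$. By Lemma 9,
$$\mathbb EW=\sum_k\mathbb Ew_k(X_{kh})\le\sum_k\mathbb ED_k^2=v.$$
If $\zeta=\infty$, then $D_k'=D_k$. In that case (6) and Lemma 9 show that $N^k_{kh}=\mathbb E[D_k^2\mid\mathcal F_{kh}]$ and $\mathbb EW=v$.

**Step 2: concentration of $W$.** Let $1\le k\le j$ and $m=j-k$. Decompose $w_j=w'+w''$ as in (5), with this value of $m$. For $s\le kh$,
$$\mathbb E[w'(X_{jh})\mid\mathcal F_s]=\mathbb E[P_{mh}w'(X_{kh})\mid\mathcal F_s],\qquad\|P_{mh}w'\|\le12^{-m}\,4m\Delta\ell.$$
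Apply (H) to this part. The part coming from $w''$ takes values in an interval of length $4^{-m}\Delta^2/3$. So, on $[(k-1)h,kh]$, the size of $N^j$ is at most
$$4m\,12^{-m}\Delta^2+\tfrac23\,4^{-m}\Delta^2=\big(4m\,3^{-m}+\tfrac23\big)4^{-m}\Delta^2\le2\cdot4^{-m}\Delta^2.$$
Thus Lemma 7 applies to $W$ with $\Gamma=8\Delta^2$.

**Step 3: the upper bound.** Replacing $S$ by $-S$ if necessary, assume $\lambda>0$. Let $\xi=\lambda\Delta<3/16$, and define conjugate exponents by $1/q=2\xi$ and $1/p=1-2\xi$. Then $p\xi<3/4$. Set
$$c=\frac{p\lambda^2}{2(1-4p\xi/3)}=\frac{\lambda^2}{2(1-10\xi/3)}.$$
Lemma 6(b), inequality (6) and successive conditioning give $\mathbb Ee^{p\lambda Z_\zeta-pcW}\le1$. Also $\Gamma qc=2\xi/(1-10\xi/3)<1$. By Hölder's inequality and Step 2,
$$\log\mathbb Ee^{\lambda Z_\zeta}\le\frac1q\log\mathbb Ee^{qcW}\le\frac{cv}{1-\Gamma qc}=\frac{\lambda^2v}{2(1-16\xi/3)}.$$

**Step 4: the lower bound.** Let $\zeta=\infty$. Keep $\xi,p,q$ as above, and set
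$$c'=\frac{\lambda^2}{2p^2}\Big(1-\frac{4\xi}3-\frac{\xi^2}{16}\Big)>0.$$
Now $W$ is exactly the sum of the conditional variances. The lower bound in Lemma 6(b), successive conditioning and Hölder's inequality give
$$1\le\mathbb Ee^{\lambda Z_\infty/p-c'W}\le\big(\mathbb Ee^{\lambda Z_\infty}\big)^{1/p}\big(\mathbb Ee^{-qc'W}\big)^{1/q}.$$
Since $\Gamma qc'\le2\xi<1/2$, Step 2 applies with $\theta=-qc'$. Hence
$$\log\mathbb Ee^{\lambda Z_\infty}\ge\frac{pc'v}{1+2\xi}=\frac{\lambda^2v}2\cdot\frac{1-2\xi}{1+2\xi}\Big(1-\frac{4\xi}3-\frac{\xi^2}{16}\Big)\ge\frac{\lambda^2v}2\Big(1-\frac{16\xi}3\Big).$$
The last step uses $(1-2\xi)/(1+2\xi)\ge1-4\xi+\xi^2$, and $(1-y)(1-y')\ge1-y-y'$ for $y,y'\ge0$. ∎

## 4. Proofs of Theorems 1, 4 and 5

The bounds (3) follow from the upper bound in (2) by Chernoff's method. For the first, take $|\lambda|=r/(v+Mr)$; the case $v=0$ is trivial. The second is the standard sub-gamma tail bound [BLM, §2.4]. So it remains to bound the Laplace transforms.

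### Proof of Theorems 1 and 4

Let $\zeta$ be as in Theorem 4. Under (B), $\zeta=\infty$. Take $\rho(s)=e^{-\sigma s}$ and
$$h=\frac{\log12}\sigma,\qquad\delta=b+V\sqrt{2/\sigma},\qquad\ell=\frac{3.5L}\sigma.\tag{7}$$
Then $M_0=16\delta\ell/3\le M$.

*Verification of (H).* First let $f$ be bounded and Lipschitz. For each $y$, the map $r\mapsto P_rf(y)$ is Lipschitz, with constant at most $2Q(y,\mathcal X)\sup|f|$. So the martingale $N_s=P_{u-s}f(X_s)$ has paths of finite variation, and its quadratic variation is the sum of its squared jumps. By (C),
$$|N_s-N_{s-}|\le e^{-\sigma(u-s)}\|f\|\,d(X_{s-},X_s).$$
For $0<s\le\zeta$, the point $X_{s-}$ satisfies the conditions in (B). So the stopped martingale has jumps at most $b\|f\|$. By the compensation formula,
$$\mathbb E\big[(N_{u\wedge\zeta}-N_{s\wedge\zeta})^2\mid\mathcal F_s\big]\le V^2\|f\|^2\int_s^ue^{-2\sigma(u-r)}\,dr\le\frac{V^2\|f\|^2}{2\sigma}.$$
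For unbounded $f$, apply this to its truncations. By Doob's maximal inequality, a subsequence of the corresponding martingales converges uniformly, almost surely. The jump bound passes to the limit, and so does the variance bound, by Fatou's lemma. This proves (H).

*Riemann sums.* We have $\int_0^t\mathbb E\phi(X_s)^2\,ds<\infty$. In Theorem 4 this is assumed. In Theorem 1 it holds because $\operatorname{Var}\phi(X_s)\le V^2L^2/(2\sigma)$ and $|P_s\phi(x)-\pi(\phi)|\le L\,\mathrm{ecc}(x)$.

For $u\in(0,1)$, let $S_n(u)=\frac tn\sum_{i=0}^{n-1}\phi(X_{(i+u)t/n})$. Then
$$\int_0^1\mathbb E\,(S_n(u)-S)^2\,du\longrightarrow0.$$
Indeed, this is clear when the integrand $s\mapsto\phi(X_s)$ is replaced by a continuous map $[0,t]\to L^2(\mathbb P)$. It extends by density, because $\int_0^1\mathbb ES_n(u)^2\,du\le t\int_0^t\mathbb E\phi(X_s)^2\,ds$, and the same bound holds for any square-integrable integrand.

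Choose $u_n$ so that $S_n=S_n(u_n)\to S$ in $L^2$. The means and variances converge. For $S_n$, the left side of (4) is at most $L(h+1/\sigma+2t/n)$. This is at most $\ell$ for large $n$, since $1+\log12<3.5$.

Apply Theorem 8 to $S_n$. On $\{\zeta\ge t\}$, the stopped martingale equals $S_n-\mathbb ES_n$. Fatou's lemma gives
$$\mathbb E\big[e^{\lambda Z}\mathbf 1_{\{\zeta\ge t\}}\big]\le\exp\Big(\frac{\lambda^2v}{2(1-M|\lambda|)}\Big),\qquad|\lambda|<1/M.$$
This proves Theorem 4 and the upper bound in (2).

When $\zeta=\infty$, the upper bound at a slightly larger $|\lambda|$ shows that the variables $e^{\lambda(S_n-\mathbb ES_n)}$, for large $n$, are uniformly integrable. So the lower bound also passes to the limit. ∎

### Proof of Theorem 5

Apply Theorem 8 with $\zeta=\infty$.

(a) The increment of $P^{u-k}f(X_k)$ at time $k$ is at most $b\|f\|$ in absolute value. Its conditional variance is at most $(1-\kappa)^{2(u-k)}V^2\|f\|^2$. Summing over $k$ gives (H) with $\delta=b+2V/\sqrt\kappa$.

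Take $\rho(k)=(1-\kappa)^k$ and $h=\lceil(\log12)/\kappa\rceil$. The left side of (4) is at most $L(h+1/\kappa-1)\le3.5L/\kappa$. So $M_0\le M$.

(b) Use the metric $d(y,z)=\mathbf 1_{\{y\ne z\}}$, for which $\|f\|=\sup f-\inf f$. Then (H) holds with $\delta=2$. Since $\|Pf\|\le\|f\|$ and $\|P^{t_{\rm mix}}f\|\le\|f\|/2$, we may take
$$\rho(k)=2^{-\lfloor k/t_{\rm mix}\rfloor},\qquad h=4t_{\rm mix},\qquad\ell=6t_{\rm mix}\|\phi\|.$$
This gives $M_0=64\,t_{\rm mix}\|\phi\|$. ∎

## 5. Proof of Corollary 2

(a) The upper bound follows from (3). For the lower bound, we use Cramér's change of measure. Rescale $\phi$ so that $v=1$. Then $r\to\infty$ and $Mr\to0$. Fix $\eta\in(0,1/2)$ and put $\lambda=r/(1-\eta)$. By (2),
$$\Lambda(\lambda'):=\log\mathbb Ee^{\lambda'Z}=(\lambda')^2/2+o(\lambda^2)$$
uniformly for $0\le\lambda'\le2\lambda$. Under $d\widetilde{\mathbb P}=e^{\lambda Z-\Lambda(\lambda)}d\mathbb P$, Markov's inequality gives
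$$\widetilde{\mathbb P}\big(\pm(Z-\lambda)>\eta\lambda\big)\le e^{\Lambda((1\pm\eta)\lambda)-\Lambda(\lambda)\mp\eta\lambda^2-\eta^2\lambda^2}=e^{-\eta^2\lambda^2/2+o(\lambda^2)}\to0.$$
Hence
$$\mathbb P(Z\ge r)\ge e^{\Lambda(\lambda)-(1+\eta)\lambda^2}\,\widetilde{\mathbb P}(|Z-\lambda|\le\eta\lambda)=e^{-(1/2+\eta+o(1))\lambda^2}.$$
Now let $\eta\to0$.

(b) Use the constants (7), and $\Delta=\delta\ell\le M/5$. The function $\hat\phi=\int_0^\infty(P_s\phi-\pi(\phi))\,ds$ satisfies $\|\hat\phi\|\le L/\sigma$. The process
$$U_u=\hat\phi(X_u)-\hat\phi(X_0)+\int_0^u(\phi(X_s)-\pi(\phi))\,ds$$
is a martingale under every $\mathbb P_y$. Put $\omega_u(y)=\mathbb E_yU_u^2=\operatorname{Var}_yU_u$.

Let $u\le h$ and $y,y'\in\mathcal X$. Approximate the integral in $U_u$ by Riemann sums in $L^2(\mathbb P_y+\mathbb P_{y'})$, as in Section 4. The Lipschitz constants of the terms of such a sum, together with that of $\hat\phi(X_u)$, total at most $L(h+1/\sigma)\le\ell$. Lemma 9 gives in the limit that $\omega_u\le\Delta^2/3$ and, for every $m\ge0$,
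$$|\omega_u(y)-\omega_u(y')|\le4m\Delta\ell\,d(y,y')+4^{-m}\Delta^2/3.\tag{8}$$

Orthogonality of martingale increments gives $\omega_{u+u'}=\omega_u+P_u\omega_{u'}$. So $u\mapsto\pi(\omega_u)$ is finite, additive and nonnegative. It therefore equals $uv_\infty$ for some constant $v_\infty\ge0$. With $u_m=\min\{h,t-mh\}$, we also have
$$\omega_t(x)=\sum_{m:\,mh<t}P_{mh}\omega_{u_m}(x).$$
Integrate (8) against an optimal coupling of $P_{mh}(x,\cdot)$ and $\pi$, and sum over $m$. This gives
$$|\omega_t(x)-tv_\infty|\le\sum_{m\ge0}\Big(4m\,12^{-m}\Delta\ell\,\mathrm{ecc}(x)+\frac{4^{-m}\Delta^2}3\Big)\le\Big(\frac{2\Delta}3+0.3\,\ell\,\mathrm{ecc}(x)\Big)^2.$$
Under $\mathbb P_x$, the difference $U_t-S$ equals $\hat\phi(X_t)$ plus a constant. By (H), its standard deviation is at most $\delta L/(2\sigma)=\Delta/7$. Therefore
$$\big|\sqrt v-\sqrt{tv_\infty}\big|\le M/5+2L\,\mathrm{ecc}(x)/\sigma.$$
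In particular, $v/t\to v_\infty$. Insert this estimate into the second bound in (3), and add the bias $m_x\le L\,\mathrm{ecc}(x)/\sigma$. For $z\ge1$ this gives the claim. ∎

## 6. Proof of Theorem 3

By homogeneity, take $L=1$.

(a) Comparing third-order terms at $\lambda=0$ gives $\mathbb EZ^3\le3M'v$. Suppose $S\ge0$ has mean $\mu>0$ and variance $v>0$. Then
$$0\le\mathbb E\big[S(Z-v/\mu)^2\big]=\mathbb EZ^3+\mu v-v^2/\mu.$$
Consequently,
$$3M'\ge\frac v\mu-\mu=\frac{\mathbb ES^2}\mu-2\mu.\tag{9}$$
We apply (9) to two chains on $\{0,\dots,K\}$, with $d(k,k')=\gamma|k-k'|$ and $\phi(k)=\gamma k$.

*First chain.* Let $\gamma=b/K$. The chain moves from $k$ to $k-1$ at rate $\sigma k$, and is reset to $K$ at rate $\varepsilon$. The monotone coupling with simultaneous resets proves (C). Jumps are at most $b$, and
$$\int d(k,\cdot)^2\,dQ(k,\cdot)\le\sigma b^2/K+\varepsilon b^2.$$
So (B) holds for large $K$ and small $\varepsilon$. Start at $0$. Then $\mathbb P(S>0)\le\varepsilon t$ and
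$$\mu=\frac{\varepsilon b}{\sigma+\varepsilon}\int_0^t\big(1-e^{-(\sigma+\varepsilon)s}\big)\,ds.$$
By Cauchy–Schwarz, $\mathbb ES^2/\mu\ge\mu/(\varepsilon t)$. Letting $\varepsilon\to0$ and then $t\to\infty$ in (9) gives $3M'\ge b/\sigma$.

*Second chain.* Let $k\to k+1$ at rate $\sigma k(K-k)$, and $k\to k-1$ at rate $\sigma k(K-k)+\sigma k$. Then $\mathbb E_kX_s=ke^{-\sigma s}$. Two copies that run independently until they meet, and together afterwards, remain ordered. This proves (C). Define $\gamma$ by $\gamma^2\sigma(K^2/2+K)=V^2$. Then (B) holds for large $K$.

Start at $1$. The chain is absorbed at $0$, and $Y=\sigma\int_0^\infty X_s\,ds$ has mean $1$ and finite moments. The generator sends $k^2$ to $\sigma((2K+1)k-4k^2)$. So Dynkin's formula gives
$$\sigma\,\mathbb E\int_0^\infty X_s^2\,ds=\frac{K+1}2.$$
The martingale $X_s+\sigma\int_0^sX_r\,dr$ converges to $Y$. Computing its bracket,
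$$\operatorname{Var}Y=\sigma\,\mathbb E\int_0^\infty\big((2K+1)X_s-2X_s^2\big)\,ds=K.$$
As $t\to\infty$, $S\to\gamma Y/\sigma$ in $L^2$. So (9) gives $3M'\ge\gamma(K-1)/\sigma$. Letting $K\to\infty$ yields $3M'\ge V\sqrt{2/\sigma}\,/\sigma$.

Averaging the two lower bounds gives
$$M'\ge\frac{b+V\sqrt{2/\sigma}}{6\sigma}=\frac M{114}.$$

(b) Take the second chain with $K=1$ and $\gamma=\min\{b,V/\sqrt\sigma\}$, started at $1$. Then (C) and (B) hold, and $S=\gamma\min\{T,t\}$, where $T$ is exponential with rate $\sigma$. As $t\to\infty$,
$$v\to\gamma^2/\sigma^2,\qquad\mathbb P_1\big(|S-t\pi(\phi)|\ge r+m_1\big)\to e^{-1-\sigma r/\gamma}.$$
The modified right side of (1) would converge to a function of $r$ that decays faster than every exponential. This is a contradiction. ∎

## References

- [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
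- [D1] A. Durmus, E. Moulines, A. Naumov, S. Samsonov, Probability and moment inequalities for additive functionals of geometrically ergodic Markov chains, arXiv:2109.00331.
- [D2] A. Durmus, E. Moulines, A. Naumov, S. Samsonov, M. Sheshukova, Rosenthal-type inequalities for linear statistics of Markov chains, arXiv:2303.05838.
- [DJL] B. Delyon, A. Juditsky, R. Liptser, Moderate deviation principle for ergodic Markov chain. Lipschitz summands, arXiv:math/0503071.
- [G] A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, Benjamin, 1973.
- [GGW] F. Gao, A. Guillin, L. Wu, Bernstein type's concentration inequalities for symmetric Markov processes, arXiv:1002.2163.
- [HL] D. Huang, X. Li, Bernstein-type inequalities for Markov chains and Markov processes: a simple and robust proof, arXiv:2408.04930.
- [J] A. Joulin, A new Poisson-type deviation inequality for Markov jump processes with positive Wasserstein curvature, *Bernoulli* 15 (2009), arXiv:0906.2280.
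- [JO] A. Joulin, Y. Ollivier, Curvature, concentration and error estimates for Markov chain Monte Carlo, *Ann. Probab.* 38 (2010), 2418–2442.
- [JSF] B. Jiang, Q. Sun, J. Fan, Bernstein's inequalities for general Markov chains, arXiv:1805.10721.
- [Le] P. Lezaud, Chernoff and Berry–Esséen inequalities for Markov processes, *ESAIM Probab. Statist.* 5 (2001), 183–201.
- [Lm] M. Lemańczyk, General Bernstein-like inequality for additive functionals of Markov chains, arXiv:1811.09870.
- [Pa] D. Paulin, Concentration inequalities for Markov chains by Marton couplings and spectral methods, *Electron. J. Probab.* 20 (2015), no. 79.
- [Pe] B. Pepin, Concentration inequalities for additive functionals: a martingale approach, arXiv:1810.10945.
- [Za] L. Zanetti, Matrix concentration inequalities for time-inhomogeneous Markov chains, arXiv:2605.24445.
- [Zh] J.-X. Zhu, Bernstein-type inequalities for Markov processes via resolvent estimates, arXiv:2611.21444.
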